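\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\Delta}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hT}{\widehat T}
\newcommand{\hB}{\widehat B}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[Degenerating handle additions in genus two]{Degenerating handle additions along separating slopes in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple $3$--manifold bounded by a genus two surface $F$ and possibly some tori. Scharlemann and Wu conjectured that any two basic degenerating slopes meet at most five times. We prove their conjecture for separating slopes on $F$: if neither $M(\alpha)$ nor $M(\beta)$ is simple, then $\D(\alpha,\beta)\le4$. It follows that at most ten separating slopes on $F$ are degenerating.
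\end{abstract}

\maketitle

\section{Introduction}

A compact orientable $3$--manifold $M$ is \emph{simple} if it contains no essential sphere, disk, annulus or torus. Let $F$ be a boundary component of such a manifold, of genus at least two. A \emph{slope} is an isotopy class of essential simple closed curves on $F$. Adding a $2$--handle along a slope $\alpha$ produces a manifold $M(\alpha)$, and $\alpha$ is \emph{degenerating} if $M(\alpha)$ is not simple. The geometric intersection number of two slopes is written $\D(\alpha,\beta)$.

Scharlemann and Wu \cite{SW} call a degenerating slope \emph{basic} if it is separating, or if it lies in no once-punctured torus with degenerating boundary. They showed that the basic degenerating slopes are finite in number, and conjectured that any two of them satisfy $\D(\alpha,\beta)\le5$ \cite[Conjecture~2]{SW}.

For separating slopes, the conjectured bound is known for several pairs of degenerations. When both manifolds are reducible, Zhang, Qiu, and Li \cite{ZQL} obtained $\D\le4$, Qiu and Zhang \cite{QZ} obtained $\D\le2$, and Guo \cite{Guo} obtained $\D=0$. When $F$ has genus two, at most one separating slope gives a reducible or $\partial$-reducible manifold \cite{SW,LQZ,QZ}. Taylor \cite{Taylor} proved more in genus two: if one separating slope gives a reducible manifold, then no other separating slope is degenerating. These results do not cover pairs in which each of the two manifolds is annular or toroidal. Our main theorem places no restriction on the type of degeneration.

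\begin{theorem}\label{thm:main}
Let $M$ be a simple $3$--manifold whose boundary consists of a genus two surface $F$ and a possibly empty union of tori. If $\alpha,\beta\subset F$ are separating degenerating slopes, then $\D(\alpha,\beta)\le4$.
\end{theorem}

The hypothesis holds for every simple exterior of a genus two handlebody in a closed orientable $3$--manifold. By means of the hyperelliptic involution, the theorem also bounds the number of slopes.

\begin{corollary}\label{cor:ten}
With $M$ and $F$ as in Theorem~\ref{thm:main}, at most ten separating slopes on $F$ are degenerating.
\end{corollary}

In arbitrary genus, Lou and Zhang \cite{LZ} proved $\D\le8$ for two separating slopes giving $\partial$-reducible manifolds. Toroidal handle additions have been studied by Eudave-Mu\~noz \cite{EM} and by Chan-Palomo (see the references in \cite{Guo}). We make no claim about nonseparating slopes or about other boundaries, and we do not determine whether the value $4$ is attained.

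Section~2 fixes the terminology for intersections of surfaces and uses a theorem of Taylor to dispose of spheres, disks and homologically essential annuli. Section~3 shows that, in a counterexample, each of $M(\alpha)$ and $M(\beta)$ contains either an essential torus meeting the cocore of the handle twice or a M\"obius band meeting it once. Section~4 compares these small surfaces and finishes the proof. The graphs of intersection that we use go back to Gordon and Litherland \cite{GL} and were adapted to handle additions in \cite{SW}. Scharlemann cycles and their extended versions are standard tools from Dehn filling; see \cite{CGLS,BZ,Gordon}.

\section{Preliminaries}

From now on $M$ and $F$ are as in Theorem~\ref{thm:main}. A separating slope $\alpha$ divides $F$ into once-punctured tori $T_1$ and $T_2$. They close up to tori $\hT_1,\hT_2$ in the boundary of $N=M(\alpha)$, and the cocore $\kappa$ of the handle runs from $\hT_1$ to $\hT_2$. We often use the fact that two disjoint essential arcs in a once-punctured torus are parallel unless their ends alternate around the boundary.

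\subsection{Essential surfaces and their intersections}

A connected two-sided surface other than a sphere is \emph{essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel. A one-sided surface is called essential if the frontier of its regular neighborhood is essential. We use two standard facts.
\begin{enumerate}
\item[(F1)] An essential arc in an essential surface is not homotopic, relative to its ends, into $\partial M$.
\item[(F2)] The group $\pi_1M$ is torsion-free and $\pi_1F$ is malnormal in it. In particular, an element with a nonzero power in $\pi_1F$ lies in $\pi_1F$.
\end{enumerate}

Let $P$ and $Q$ be $\pi_1$-injective surfaces in $M$, with $\partial P\subset F$ and $Q$ essential. We always arrange that their boundaries meet minimally and that no circle of $P\cap Q$ bounds a disk in either surface. Then every arc of $P\cap Q$ is essential in $P$. Otherwise it would be inessential in $Q$ too, by (F1), and the boundaries would not meet minimally.

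A \emph{ladder} in $Q$ is a maximal family of arcs of $P\cap Q$ that are essential and mutually parallel in $Q$. Their ends lie along two arcs of $\partial Q$, the \emph{rails} of the ladder. There are at most $-3\chi(Q)$ ladders in $Q$. The next lemma is a version of \cite[Lemma~2.1]{SW}.

\begin{lemma}\label{lem:parallel}
No two arcs of a ladder in $Q$ are parallel in $P$.
\end{lemma}

\begin{proof}
Let $\xi$ be one of two such arcs. The two parallelisms give $\xi\simeq g\xi^{\pm1}h$ for paths $g,h$ in $F$. If the sign is positive, then $g$ is a loop made of an arc of $\partial P$ and an arc of $\partial Q$, and it is nontrivial by minimal position. If the sign is negative, then $(\xi g^{-1})^2\simeq hg^{-1}$. In both cases (F2) shows that $\xi$ is homotopic into $F$, contrary to (F1).
\end{proof}

\begin{lemma}\label{lem:exists}
Let $\beta$ be a separating degenerating slope. If $M(\beta)$ is reducible, consider its essential spheres and disks; otherwise consider its essential annuli and tori. Let $\hQ$ be one of these surfaces that meets the cocore in the least number $q$ of points. Then $q\ge1$, the surface $Q=\hQ\cap M$ is essential, and $0<-\chi(Q)\le q$.
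\end{lemma}

\begin{proof}
The boundary of $M(\beta)$ consists of at least two tori, so it is incompressible when $M(\beta)$ is irreducible. Hence $\hQ$ exists, and $q\ge1$ because $M$ is simple. The rest is the usual surgery argument. A compression or $\partial$-compression of $Q$, after capping off, yields one or two surfaces of the types under consideration. Each meets the cocore fewer than $q$ times, and they are not all inessential, since $\hQ$ is essential. So $Q$ is essential, and $\chi(Q)<0$ by simplicity. Finally, $\chi(Q)=\chi(\hQ)-q\ge-q$.
\end{proof}

\subsection{Taylor's theorem in genus two}

Take $\alpha$ as the only suture on $\partial M$. A surface of Thurston norm zero with boundary $\alpha$ would contain a compressing disk for $F$. Thus $T_1$ and $T_2$ are norm-minimizing and $(M,\alpha)$ is taut \cite[Section~4]{Taylor}. In this situation \cite[Theorem~2.1]{Taylor} gives the following.

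\begin{theorem}[Taylor]\label{thm:Taylor}
Let $Q\subset M$ be a connected orientable surface whose boundary meets $\alpha$ minimally and nontrivially. Then one of the following holds:
\begin{enumerate}
\item $Q$ is compressible, or some disk with interior disjoint from $Q$ is bounded by an arc in $Q$ and an arc in $\alpha$;
\item $(N,\kappa)$ has a connected summand consisting of a lens space and a core of its genus one Heegaard splitting;
\item $(N,\varnothing)$ is taut, and for each nonzero $y\in H_2(N,\partial N)$ it has a taut sutured manifold hierarchy whose first surface is conditioned, represents $\pm y$, and is disjoint from $\kappa$ after a proper isotopy of $\kappa$;
\item $|\partial Q\cap\alpha|\le-2\chi(Q)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:Taylor}
Suppose that $\alpha$ is degenerating and that some two-sided essential surface $Q$ has $|\partial Q\cap\alpha|>-2\chi(Q)$. Then $N$ is irreducible, $\partial$-irreducible and toroidal, and the boundary of every properly embedded annulus in $N$ is zero in $H_1(\partial N)$. In particular, no connected Seifert fibered submanifold of $N$ contains two components of $\partial N$.
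\end{lemma}

\begin{proof}
We exclude the first two alternatives of Theorem~\ref{thm:Taylor} as in \cite[Section~4.2]{Guo}. In (1), the arc in $Q$ would be inessential by (F1), and $\partial Q$ would not meet $\alpha$ minimally. In (2), the summing sphere meets $M$ in an incompressible annulus. This annulus must be $\partial$-parallel, which makes the summand trivial. So (3) holds and $N$ is irreducible. As $\partial N$ consists of at least two tori, $N$ is also $\partial$-irreducible.

Suppose that an annulus $A$ has $[\partial A]\ne0$, and apply (3) with $y=[A]$. Since $\partial N$ consists of tori, the first surface of a taut hierarchy minimizes the Thurston norm; see \cite{Gabai} and the remark following \cite[Theorem~2.1]{Taylor}. It therefore has norm zero, and one of its components is an annulus with homologically nontrivial boundary. This annulus misses $\kappa$ and is essential in $M$, a contradiction.

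The last assertion follows by considering a vertical annulus. Finally, $N$ is annular or toroidal. If it were annular and atoroidal, it would be Seifert fibered.
\end{proof}

\section{Reduction to small surfaces}

In this section $\alpha$ is a separating degenerating slope, and $Q\subset M$ is a two-sided essential surface with
\begin{equation}\label{eq:eight}
|\partial Q\cap\alpha|\ge-8\chi(Q).
\end{equation}
Lemma~\ref{lem:Taylor} applies. Choose an essential torus $\hP\subset N$ that meets $\kappa$ in the least possible number $p\ge1$ of points. Then $P=\hP\cap M$ is incompressible, although it may be $\partial$-compressible. Number the points $u_1,\dots,u_p$ starting from $\hT_1$. They divide $\kappa$ into arcs $\kappa_0,\dots,\kappa_p$.

We view the arcs of $P\cap Q$ as the edges of a graph on $\hP$ with vertices $u_i$, and give the \emph{label} $i$ to each end at $u_i$. The words \emph{loop} and \emph{digon} refer to cycles of length one and two in this graph. The \emph{faces} are the components of $Q$ cut along the arcs. A \emph{corner} is an arc of $\partial Q$ between consecutive ends. It is either an \emph{$i$-corner}, with labels $i$ and $i+1$, or an \emph{end corner}. An end corner is an essential arc in $T_1$ with labels $1,1$, or in $T_2$ with labels $p,p$.

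An \emph{$S$-cycle at $\kappa_i$} is a bigon face with two $i$-corners, both of whose edges join $u_i$ to $u_{i+1}$. A \emph{small M\"obius band} is a properly embedded M\"obius band in $N$ that has its boundary on $\hT_1\cup\hT_2$ and meets $\kappa$ once. Since $M$ is simple, no such band is disjoint from $\kappa$.

\begin{proposition}\label{prop:small}
One of the following holds:
\begin{enumerate}
\item $p=2$, the torus $\hP$ separates, $P$ is essential, and $Q$ contains an $S$-cycle;
\item $p=3$, and $N$ contains a small M\"obius band $\hB$ such that $\hB\cap M$ is essential.
\end{enumerate}
\end{proposition}

\subsection{Consequences of minimality}

\begin{lemma}\label{lem:min}
\leavevmode
\begin{enumerate}
\item Let $T\subset N-\hP$ be a torus that meets $\kappa$ fewer than $p$ times and contains a curve that is nontrivial in $\pi_1N$. Then $T$ cuts off, on the side away from $\hP$, a solid torus or a collar of a component of $\partial N$.
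\item Let $B$ be an annulus or M\"obius band attached to one side of $\hP$, with $B\cap\hP=\partial B$ essential of slope $c$. Suppose that $B\cap\kappa$ is a nonempty union of arcs $\kappa_i$. Then $\hP$ separates, and the side containing $B$ is Seifert fibered with fiber $c$.
\item The two sides of $\hP$ are not both Seifert fibered with the same fiber slope.
\item Every essential annulus in $N$ meets $\kappa$ at least $p-1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $T$ is inessential and lies in no ball. So it cuts off a solid torus or a collar, and neither can contain $\hP$.

In (2), a regular neighborhood of $\hP\cup B$ is Seifert fibered with fiber $c$, and (1) applies to its boundary tori on the side of $B$. The fibration extends over the pieces they cut off, because $c$ is nontrivial in $\pi_1N$. Part (3) holds because $N$ is not Seifert fibered.

For (4), let $A$ be an essential annulus meeting $\kappa$ in $k$ points. By Lemma~\ref{lem:Taylor}, $\partial A$ lies on a single torus $T$ and is null-homologous there. A regular neighborhood of $A\cup T$ is then the product of a pair of pants and a circle. Each of its two frontier tori meets $\kappa$ at most $k+1$ times. One of them is essential, since otherwise $N$ would be Seifert fibered.
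\end{proof}

When the handle is shrunk to $\kappa$, an $S$-cycle at $\kappa_i$ becomes a M\"obius band containing $\kappa_i$. Its boundary is a digon, which is essential in $\hP$ because $N$ contains no projective plane. Thus Lemma~\ref{lem:min}(2) applies to every $S$-cycle.

\begin{lemma}\label{lem:cable}
Suppose that $P$ has a $\partial$-compressing disk. After possibly reversing $\kappa$, the disk extends to an annulus $W\supset\kappa_0$ joining $\hT_1$ to an essential loop $h\subset\hP$ at $u_1$. Moreover:
\begin{enumerate}
\item $\hP$ and $\hT_1$ cobound a cable space $C$ with fiber $h$, and $p$ is odd and at least $3$;
\item if $p=3$ and a M\"obius band $B$ as in Lemma~\ref{lem:min}(2) meets $\kappa$ in $\kappa_2$ and misses $W$, then $N$ contains a small M\"obius band.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P$ is incompressible and $p$ is minimal, the disk meets $F$ in an essential arc of $T_1$ or $T_2$, say $T_1$. Adding a strip along $\kappa_0$ gives $W$, and $h$ is essential because $\hT_1$ is incompressible. The frontier torus of a neighborhood of $\hP\cup W\cup\hT_1$ on the side of $W$ meets $\kappa$ in $p-1$ points. By Lemmas~\ref{lem:min}(1) and~\ref{lem:Taylor} it bounds a solid torus. The core is an exceptional fiber, as $\hP$ is not $\partial$-parallel. This gives $C$. Since $\hT_2\not\subset C$, the number $p$ is odd. If $p=1$, the $\partial$-compression turns $P$ into an essential annulus in $M$. This proves (1).

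In (2), the union of $B$, $W$ and an annulus of $\hP$ between $\partial B$ and $h$ is a M\"obius band meeting $\kappa$ in $\kappa_0\cup\kappa_2$. It can be pushed off the end arc $\kappa_0$ and perturbed to cross $\kappa_2$ at most once.
\end{proof}

\subsection{Monogons and ladders}

Suppose that some face is a monogon. It is a $\partial$-compressing disk for $P$. We may assume that its corner lies in $T_1$, and we use the notation $h,W,C$ of Lemma~\ref{lem:cable}. The arcs $\kappa_i$ with $i$ even lie in $C$, and those with $i$ odd lie outside $C$.

No monogon has its corner in $T_2$, for its edge would be disjoint from $h$, contrary to Lemma~\ref{lem:min}(3). The face next to a monogon is not a bigon either. Such a bigon would give an annulus outside $C$ that contains $\kappa_1$ and is bounded by fibers of $C$, contrary to Lemma~\ref{lem:min}(2) and (3).

We now erase the edges of all monogons from $Q$. Each erasure merges three corners into a \emph{short corner} with labels $2,2$, which we count as an end corner. No monogons remain, so all remaining arcs are essential in $Q$. From here on, faces are taken after this erasure. The phrase ``there are monogons'' refers to the original faces.

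\begin{lemma}\label{lem:short}
No bigon has a short corner and a $1$-corner. Also, there are no two bigons such that one has a $3$-corner and a short corner, and the other has a $3$-corner and a $1$-corner.
\end{lemma}

\begin{proof}
Consider the parts of these bigons that lie outside $C$. In the second case, join them along $\kappa_3$. In either case we obtain a disk $E$ whose boundary runs three times over $\kappa_1$. Since three is odd, the frontier outside $C$ of a neighborhood of $\hP\cup\kappa_1\cup E$ is a single torus $T$. It meets $\kappa$ fewer than $p$ times.

Apart from the erased loop, $\partial E$ has only one edge end at $u_1$. So a parallel copy of that loop misses $\partial E$, and $T$ contains a curve parallel to a fiber of $C$. By Lemma~\ref{lem:min}(1), $T$ cuts off a collar of $\hT_2$. This gives an annulus from $\hT_1$ to $\hT_2$ with essential boundary, contrary to Lemma~\ref{lem:Taylor}.
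\end{proof}

\begin{lemma}\label{lem:labels}
If one edge of a ladder is a loop, then all are. In a consecutive family of edges of a ladder containing no loop and no $S$-cycle, each label occurs at most twice.
\end{lemma}

\begin{proof}
Since $P$ is two-sided, the two corners on one side of a loop leave it in the same direction along $\kappa$. So the next edge is again a loop, unless one corner is short and the other is a $1$-corner. Lemma~\ref{lem:short} excludes this.

In a family without loops, the difference between the labels on the two rails changes sign only across an $S$-cycle. So one rail, the upper one, carries the larger label throughout. The lower rail contains no corner in $T_2$. The upper rail contains no corner with labels $1,1$. Nor does it contain a short corner: the opposite corner would have labels $1,1$, and the two would leave a common edge on opposite sides of $\hP$. Hence the upper labels first rise and then fall, while the lower labels first fall and then rise. A label therefore occurs at most twice on each rail, and if it occurs twice on one rail, it is absent from the other.
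\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

Call a label \emph{full} unless it equals $1$ and there are monogons. A full label occurs $|\partial Q\cap\alpha|$ times, and there are at most $-3\chi(Q)$ ladders. By \eqref{eq:eight}, every full label occurs at least three times in some ladder.

\step{Claim 1.} $p\ne1$.

\step{Proof of Claim 1.}
If $p=1$, there are no monogons, and some face $E$ is a bigon. Its edges $c,d$ are not parallel in $P$, so their ends alternate around $\alpha$. Its corners lie on the same side of $\alpha$, say in $T_1$, and their ends do not alternate. They therefore cut $T_1$ into a rectangle $R$ and an annulus $A$.

Compressing the closed surface $P\cup T_1$ along $E$ gives a torus $A\cup A'$. The annulus $A'$ is made of $R$, two copies of $E$, and the disk $P-(c\cup d)$. Pushed into $M$, it is incompressible and hence parallel to $A$. The diagonal $h$ of $P-(c\cup d)$ that joins the two arcs of $A\cap\alpha$ is a spanning arc of $A'$. So the region of parallelism contains a $\partial$-compressing disk for $P$ along $h$, disjoint from $E\cup R$. This contradicts Lemma~\ref{lem:cable}(1). \qed

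\medskip
If $p=2$, then $P$ is essential by Lemma~\ref{lem:cable}, and an $S$-cycle forces $\hP$ to separate. If $p\ge3$ and there is a small M\"obius band, its frontier is an essential annulus meeting $\kappa$ twice. Then Lemma~\ref{lem:min}(4) shows that $p=3$ and that this annulus is minimal in the sense of Lemma~\ref{lem:exists}, so conclusion (2) holds. It thus suffices to derive a contradiction from the following assumption:
\begin{quote}
either $p=2$ and there is no $S$-cycle, or $p\ge3$ and there is no small M\"obius band.
\end{quote}
By Lemma~\ref{lem:cable}(2), the assumption implies:
\begin{equation}\label{eq:dagger}
\text{if $p=3$ and there are monogons, there is no $S$-cycle at $\kappa_2$.}
\end{equation}

Call an $S$-cycle \emph{interior} if the faces $f,f'$ on both sides of it are bigons. Write $c$ for its digon.

\step{Claim 2.} For an interior $S$-cycle, $f$ and $f'$ each have an end corner at the same vertex $u$. The digon $c$ joins $u$ to $u'$, and the outer edges of $f$ and $f'$ form a digon $d$ joining $u$ to $u''$. Here $(u,u',u'')$ is $(u_1,u_2,u_3)$, or $(u_p,u_{p-1},u_{p-2})$, or, if both end corners are short, $(u_2,u_3,u_4)$.

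\step{Proof of Claim 2.}
Let the $S$-cycle be at $\kappa_i$. Each of $f,f'$ has one corner leading down from the label $i$ and one leading up from $i+1$. If none of these four is an end corner, then $f\cup f'$ gives an annulus containing $\kappa_{i-1}\cup\kappa_{i+1}$, with $c$ in its boundary. It lies on the side of $\hP$ opposite to the $S$-cycle, contrary to Lemma~\ref{lem:min}(2) and (3). If a short corner occurs, then $i=2$ and $p\ge5$ by \eqref{eq:dagger}, and both bigons have a short corner by Lemma~\ref{lem:short}. Otherwise $i=1$ or $i=p-1$. \qed

\step{Claim 3.} If $j$ is a full label, then $u_j$ lies on one of the following:
\begin{enumerate}
\item[(a)] two loops belonging to one ladder;
\item[(b)] the digon of an $S$-cycle;
\item[(c)] a digon joining $u_j$ to $u_{j\pm2}$, whose edges are placed symmetrically about an interior $S$-cycle in one ladder.
\end{enumerate}
Moreover, every loop is essential in $\hP$, and so is every digon formed by two edges of one ladder.

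\step{Proof of Claim 3.}
Take a ladder in which $j$ occurs three times. If it consists of loops, (a) holds. If it does not and (b) fails, Lemma~\ref{lem:labels} gives an interior $S$-cycle with the label $j$ on both sides of it. Suppose that this $S$-cycle is at $\kappa_1$. Moving away from it in either direction, the edges have labels $(1,3),(2,4),(3,5),\dots$. So an edge with labels $(j-2,j)$ occurs on both sides, and (c) holds. In the other two cases of Claim~2 the sequences are $(p,p-2),(p-1,p-3),\dots$ and $(2,4),(3,5),\dots$, and the argument is the same.

If the label $1$ is not full, then $u_1$ lies on the loop $h$. So every vertex lies on a loop or on a digon formed by two edges of one ladder. Suppose that such a cycle bounds a disk in $\hP$, and choose the disk with the fewest interior vertices. It has at least one, because edges are essential in $P$ and by Lemma~\ref{lem:parallel}. The cycle through that vertex bounds a disk with fewer interior vertices, a contradiction. \qed

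\step{Claim 4.} There is no interior $S$-cycle.

\step{Proof of Claim 4.}
Use the notation of Claim~2. Join $f$ and $f'$ along the subarc $\kappa'$ of $\kappa$ from $u'$ to $u''$. The result is a disk $E$ bounded by the two end corners and by $c$ and $d$, viewed as loops at $u$. If the end corners are parallel in $F$, let $R$ be the rectangle between them.

Suppose first that $c$ and $d$ do not cross at $u$. If the end corners are parallel, then $E\cup R$ is an annulus bounded by $c$ and $d$, which we push off $F$. When the corners are short, its part in $C$ is a disk in $M$, which we also push across the incompressible surface $P$. The annulus now lies on the side of $\hP$ opposite to the $S$-cycle and meets $\kappa$ in $\kappa'$. This contradicts Lemma~\ref{lem:min}(2) and (3).

So the ends of the two corners alternate. The essential curves $c$ and $d$ cobound a disk $D\subset\hP$, pinched at $u$. By Claim~3, a vertex inside $D$ lies on an essential cycle, namely $h$ or one of the types (a)--(c). That cycle must pass through $u$, so the vertex would be $u'$ or $u''$. Hence $D$ has no interior vertex. Now $E\cup D$ is a M\"obius band that meets $\kappa$ only in $\kappa'$. A perturbation makes it small, contrary to our assumption.

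Thus $c$ and $d$ cross at $u$, for every interior $S$-cycle. Then $\hP-(c\cup d)$ is an open disk and the end corners are parallel. They are not short, since $h$ would lie in this disk. The M\"obius band $E\cup R$ satisfies the hypothesis of Lemma~\ref{lem:min}(2). By Lemma~\ref{lem:Taylor}, its side of $\hP$ contains only one of $\hT_1,\hT_2$. Hence $p$ is odd.

Suppose that $p\ge5$. If there are monogons, then $u=u_1$, since $h$ must meet $c\cup d$. Otherwise we may assume $u=u_1$ by symmetry. The essential cycle through $u_5$ meets $c\cup d$, so it is a digon of type (c) joining $u_5$ to $u_3$. The corresponding interior $S$-cycle is at $\kappa_1$, because its own digon also meets $c\cup d$. Its ladder therefore contains four essential digons, joining the pairs
\[
\{u_1,u_2\},\quad\{u_3,u_5\},\quad\{u_2,u_4\},\quad\{u_1,u_3\}.
\]
Consecutive digons in this list are disjoint, so all four have the same slope. But the first and the last cross once, a contradiction.

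So $p=3$, and we may suppose for the rest of this claim that $u=u_1$. Consider the closed surface formed by $P$, $T_1$ and the annulus of $F$ around $\kappa_2$. Compress it along $f$ and $f'$, and argue as in Claim~1. We obtain a $\partial$-compressing disk for $P$ disjoint from $E\cup R$. Lemma~\ref{lem:cable}(2), applied to $B=E\cup R$, gives a small M\"obius band. \qed

\step{Claim 5.} Every full label occurs on an $S$-cycle.

\step{Proof of Claim 5.}
Suppose that $j$ does not. By Claims~3 and~4, $u_j$ lies on two loops of one ladder, and every other vertex lies on an essential cycle that misses $u_j$. The two loops therefore cobound a disk in $\hP$ without interior vertices, contrary to Lemma~\ref{lem:parallel}. \qed

\medskip
Claim~5 settles the case $p=2$. For $p\ge3$ there are two cases.

\step{Case 1. There are monogons.}
The label $p$ gives an $S$-cycle at $\kappa_{p-1}$, so $p\ge5$ by \eqref{eq:dagger}. The label $3$ gives an $S$-cycle at $\kappa_2$ or $\kappa_3$. One at $\kappa_3$ would lie outside $C$ and have its digon disjoint from $h$, contrary to Lemma~\ref{lem:min}(2) and (3). So there are $S$-cycles at $\kappa_2$ and $\kappa_{p-1}$, and they give two disjoint M\"obius bands in $C$. Together with an annulus in $\hP$, these form a Klein bottle. A cable space contains no Klein bottle, so this is a contradiction.

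\step{Case 2. There are no monogons.}
For a ladder $L$, let $w(L)$ be the number of its ends labeled $1$ or $p$. Then
\[
\sum_Lw(L)=2|\partial Q\cap\alpha|.
\]
Each ladder has two \emph{free sides}, which are the outer sides of its first and last edges. The free sides are exactly the sides of the faces that are not bigons. Call a free side \emph{special} if its edge belongs to an $S$-cycle at $\kappa_1$ or $\kappa_{p-1}$.

We first check that $w(L)$ is at most $4$ plus the number of special sides of $L$. If $L$ has no loops, then by Claim~4 only its first and last bigons can be $S$-cycles. Remove the outer edges of such $S$-cycles and apply Lemma~\ref{lem:labels}. If $L$ consists of loops and $w(L)>4$, then it has a loop at every vertex and two loops at some vertex. As in Claim~5, these two are parallel in $P$, which is impossible.

Assign a charge to each free side of $L$. The charge is $1$ if $w(L)\le2$. Otherwise it is $3$ for a special side and $2$ for any other side. The two charges of $L$ add up to at least $w(L)$.

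We show that a triangle face receives charge at most $7$. This is clear unless two of its sides are special. A special side at $\kappa_1$ lies between a corner in $T_1$ and a $2$-corner. A special side at $\kappa_{p-1}$ lies between a corner in $T_2$ and a $(p-2)$-corner. Up to symmetry, two special sides can therefore share a corner in only two ways.
\begin{itemize}
\item They share a corner in $T_1$. The third edge is then a loop at $u_3$, and the labels on its ladder rise as one moves away from the triangle. If this ladder passed a corner in $T_2$, it would have loops at $u_3,\dots,u_p$, two of them at $u_p$. Since $u_1$ and $u_2$ lie on an essential digon, those two loops would be parallel in $P$. So this ladder has $w\le2$.
\item They share a $2$-corner, and $p=4$. The third edge then has labels $(1,4)$. Its ladder reads $(1,4),(2,3),(3,2)$ or an initial part of this, by Claim~4. Again $w\le2$.
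\end{itemize}
In both cases the third side has charge $1$, as required.

Let $f$ be a face with $k$ sides that is not a bigon. Its charge is at most $3k$, and at most $7$ if $f$ is a triangle. So its charge is less than $16\bigl(k/2-\chi(f)\bigr)$. The numbers $k/2-\chi(f)$ vanish for bigons and add up to $-\chi(Q)$. Therefore
\[
2|\partial Q\cap\alpha|<-16\chi(Q),
\]
contrary to \eqref{eq:eight}. This completes the proof of Proposition~\ref{prop:small}. \qed

\section{The contradiction for small surfaces}

\subsection{Once-punctured M\"obius bands}

Assume conclusion (2) of Proposition~\ref{prop:small}. Put $B=\hB\cap M$ and $\partial B=\alpha\cup\gamma$, with $\gamma\subset T_1$, say. Up to isotopy, $B$ contains two arcs $b_1,b_2$ from $\alpha$ to $\gamma$. It contains three essential arcs with both ends on $\alpha$: a one-sided arc $e$, and the frontiers $\ell_i$ of neighborhoods of $b_i\cup\gamma$. The maximal systems of disjoint arcs containing one of these three are $\{e,b_1,b_2\}$ and $\{e,\ell_i,b_i\}$. Their ends occur around $\alpha$ in the orders
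\begin{equation}\label{eq:orders}
e,\ b_1,\ e,\ b_2\qquad\text{and}\qquad e,\ e,\ \ell_i,\ b_i,\ \ell_i.
\end{equation}

\begin{lemma}\label{lem:mobius}
Let $Q$ be an essential surface, possibly one-sided, and let $L$ be a ladder in $Q$ of arcs of $B\cap Q$. Then $L$ has at most three ends on $\alpha$. If it has three, it consists of $e$ and one $b_i$. If $L$ has more than one arc, it has an end on $\gamma$.
\end{lemma}

\begin{proof}
The arcs of $L$ are pairwise nonparallel in $B$. So it is enough to show that $\ell_i$ lies on no bigon, and that $L\ne\{e,b_1,b_2\}$.

The two corners on one side of $\ell_i$ lie in the same $T_j$, whereas each side of $e$ has one corner in $T_1$ and one in $T_2$. So no bigon joins $\ell_i$ to $e$. Suppose that a bigon $Y$ joins $\ell_i$ to $b_i$. Its corners lie in $T_1$, and its boundary runs three times over the subarc $\kappa'$ of $\kappa$ from $\hT_1$ to $\hB$. Hence a regular neighborhood of $\hT_1\cup\hB\cup\kappa'\cup Y$ has a single frontier torus $T$, which meets $\kappa$ once.

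The torus $T$ separates $\hT_1$ from $\hT_2$, so it is incompressible. As $p=3$, it is $\partial$-parallel. It is not parallel to $\hT_1$, because a collar of a torus contains no properly embedded M\"obius band. Thus it is parallel to $\hT_2$. Since $Y$ reaches $\gamma$ from only one side, $T$ contains a curve parallel to $\gamma$. This gives an annulus from $\hT_1$ to $\hT_2$, contrary to Lemma~\ref{lem:Taylor}.

Now suppose that $L=\{e,b_1,b_2\}$. Number the ends on $\alpha$ cyclically $1,2,3,4$, so that $e$ joins $1$ to $3$, $b_1$ joins $2$ to $2'\in\gamma$, and $b_2$ joins $4$ to $4'\in\gamma$. By symmetry we may assume that a bigon joins $e$ to $b_1$, with corners $12\subset T_2$ and $32'\subset T_1$. The three arcs cut $B$ into two hexagons. Let $H$ be the one with boundary
\[
g_1\cdot e\cdot g_2\cdot b_2\cdot g_3\cdot b_1,
\]
where $g_1\subset\alpha$ runs from $2$ to $3$, $g_2\subset\alpha$ from $1$ to $4$, and $g_3\subset\gamma$ from $4'$ to $2'$.

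\step{Case 1. The second bigon joins $e$ to $b_2$.}
Its corners are $34\subset T_2$ and $14'$. The corners $12$ and $34$ are parallel in $T_2$. The other two sides of the rectangle between them are $g_1$ and $g_2$.

\step{Case 2. The second bigon joins $b_1$ to $b_2$.}
Its corners lie in the pair of pants $T_1-\gamma$. There, an essential arc with both ends on $\alpha$ meets every essential arc with both ends on $\gamma$. So the corners are $24'$ and $2'4$. They reach $\gamma$ from opposite sides, because $b_1\cup b_2$ closes up to a one-sided curve in $B$. Hence $24'$ and $32'$ reach $\gamma$ from the same side. They bound a rectangle together with $g_1$ and an arc of $\gamma$. Since $T_2$ is orientable, $g_1$ and $g_2$ leave the corner $12$ on the same side. Thus $H$ leaves the ladder on the same side along $b_1$ and along $e$, and the arc of $\gamma$ is $g_3$.

\medskip
In both cases one rail contains $1,2,4'$ and the other contains $3,2',4$. Collapse each rail to a point. The three arcs then represent a single homotopy class $\xi$ of paths, and $H$ gives $g_1\xi g_2\xi g_3\xi\simeq1$. The rectangle shows that two of the $g_i$ are homotopic in $F$. Call their class $g$ and that of the third $g'$. Then $(g\xi)^3\simeq gg'^{-1}\in\pi_1F$. By (F2), $\xi$ is homotopic into $F$, contrary to (F1).
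\end{proof}

\subsection{Twice-punctured tori}

We recall how disjoint essential arcs lie in a twice-punctured torus when the two boundary components carry the same number of ends; compare \cite{Gordon}. The two components then carry the same number of loops. There are at most two parallelism classes of loops, one at each component, and at most four classes of other arcs. If loops are present, they cut the torus into two annuli, each containing at most two of the other classes.

Let $Q$ be an essential twice-punctured torus with separating boundary slope $\beta$, and intersect it with another essential surface. Along the boundary of that surface, the two components of $\partial Q$ are met in the periodic order $1,2,2,1$. As in Lemma~\ref{lem:labels}, the arcs of a ladder in that surface are all loops in $Q$, or none of them is. Lemma~\ref{lem:parallel} then gives:
\begin{equation}\label{eq:four}
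\text{such a ladder has at most four arcs, and at most two if they are loops in $Q$.}
\end{equation}

\begin{lemma}\label{lem:tori}
Let $P$ and $Q$ be separating essential twice-punctured tori with separating boundary slopes $\alpha$ and $\beta$. Suppose that each contains an $S$-cycle with respect to the other, and that $\D(\alpha,\beta)$ is divisible by $4$. Then $\D(\alpha,\beta)\le4$.
\end{lemma}

\begin{proof}
Suppose not. The number $n=2\D(\alpha,\beta)$ of arcs of $P\cap Q$ is a multiple of $8$ and is at least $16$. Using their parallelism, identify both components $\alpha_1,\alpha_2$ of $\partial P$ with $\mathbb R/n\mathbb Z$, so that the ends of the arcs are the half-integers.

Since $P$ separates, it induces opposite orientations on $\alpha_1$ and $\alpha_2$. So the arcs of a non-loop class $E_i$ in $P$ join $x\in\alpha_1$ to $x+s_i\in\alpha_2$, for a constant $s_i$. Let $w_i$ be the number of these arcs and $c_i$ the center of their block of ends on $\alpha_1$. The hyperelliptic involution of $P$ exchanges $\alpha_1$ and $\alpha_2$ and preserves each non-loop class. The blocks on $\alpha_2$ are therefore the images of those on $\alpha_1$ under a reflection $x\mapsto K-x$. Thus
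\begin{equation}\label{eq:shift}
s_i\equiv K-2c_i\pmod n.
\end{equation}
The normal direction of the separating surface $Q$ alternates along $\alpha$, so $s_i$ is even. The arcs of $E_i$ are loops in $Q$ exactly when $s_i\equiv0\pmod4$. Finally, an $S$-cycle in $Q$ gives two classes with $s_i+s_j\equiv0\pmod n$. For these, \eqref{eq:shift} yields
\begin{equation}\label{eq:Scycle}
s_i\equiv c_j-c_i\pmod4.
\end{equation}

Let $a$ be the number of non-loop classes of $P$ whose arcs are loops in $Q$, and let $a'\le2$ be the number of loop classes of $Q$ that these arcs fill. Define $b$ and $b'$ with $P$ and $Q$ exchanged. An arc is determined by its pair of classes, so
\[
16\le n\le(4-a)(4-b)+aa'+bb'+(2-a')(2-b').
\]
If exactly one of $a,b$ is zero, the right side is at most $15$. If neither is zero, it is at most $12+(a-2)(b-2)$. Two cases remain.

\step{Case 1: $a=b=4$.}
Equality holds throughout, so $n=16$. In each surface, a non-loop class has two arcs and a loop class has four. Choose the coordinate so that the non-loop blocks on $\alpha_1$ are $[0,2]$, $[2,4]$, $[8,10]$ and $[10,12]$. The ends $x,y$ of a loop at $\alpha_1$ satisfy $x+y\equiv4\pmod{16}$. Those of a loop at $\alpha_2$ satisfy $x+y\equiv2K-4$.

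A non-loop class of $Q$ consists of a loop at $\alpha_1$ and a loop at $\alpha_2$. They bound a bigon in $Q$, so their ends have the same coordinates. Hence $K\equiv4\pmod8$. The class with center $1$ then has $s_i\equiv2\pmod4$, although its arcs are loops in $Q$. This is a contradiction.

\step{Case 2: $a=b=0$.}
Now an arc is a loop in $P$ exactly when it is a loop in $Q$. Each boundary component of either surface carries the same number $l\le2$ of loops. So $n=2l+\sum w_i\le20$, which gives $n=16$. Every $s_i$ is $2$ modulo $4$, so all the differences $c_j-c_i$ are even by \eqref{eq:shift}.

If $l=0$, there are four classes of four arcs each. All the differences $c_j-c_i$ are then divisible by $4$, contrary to \eqref{eq:Scycle}.

Let $l>0$. Since $\sum w_i\ge12$, either $P$ has four non-loop classes, or it has three with four arcs each, in which case $Q$ has four. By symmetry, assume that $P$ has four. They form two adjacent pairs on $\alpha_1$. For each pair, the difference $(w_i+w_j)/2$ of the centers is even, so the pair has $4$ or $8$ arcs. It follows that $l=2$, that one pair has $8$ arcs, and that the other has $4$. A block of $w\in\{1,2,3\}$ ends is thus separated from a block of four ends by two loop ends. Their centers differ by $(w+4)/2+2$, which is not even. This is again a contradiction.
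\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The quotient of $F$ by its hyperelliptic involution is a sphere with six branch points. Each separating slope is the preimage of a simple closed curve that has three branch points on each side. The intersection number of two separating slopes is twice that of their images. In particular, it is divisible by $4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\D=\D(\alpha,\beta)\ge8$. The surface $Q$ given by Lemma~\ref{lem:exists} satisfies
\[
|\partial Q\cap\alpha|\ge q\D\ge-8\chi(Q).
\]
So Proposition~\ref{prop:small} applies to $\alpha$, and by symmetry to $\beta$. Let $p_\alpha,p_\beta\in\{2,3\}$ be the corresponding minimal numbers of intersections of an essential torus with the cocore. We may assume that $p_\alpha\ge p_\beta$.

\step{Case 1: $p_\alpha=p_\beta=2$.}
Take $P$ and $Q$ to be the two twice-punctured tori. Each is essential and satisfies \eqref{eq:eight} with respect to the other slope. By Proposition~\ref{prop:small}, both separate and both contain $S$-cycles. This contradicts Lemma~\ref{lem:tori}.

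\step{Case 2: $p_\alpha=3$ and $p_\beta=2$.}
Let $B$ be the punctured M\"obius band for $\alpha$, and let $Q$ be the twice-punctured torus for $\beta$. There are $2\D\ge16$ ends on $\alpha$ and at most six ladders in $Q$. By Lemma~\ref{lem:mobius}, at least four ladders contain an arc of class $e$. By \eqref{eq:four}, this class has exactly four arcs, and they are not loops in $Q$.

Since $e$ is one-sided, these arcs match their two blocks of ends by a translation along $\alpha$. By \eqref{eq:orders}, either the two blocks are adjacent, or they are separated by the classes $b_1$ and $b_2$. In the second case those classes have at least eight arcs in total, hence four each by \eqref{eq:four}. So the translation is by $4$ or $8$ places. The arcs of class $e$ are therefore loops in $Q$, a contradiction.

\step{Case 3: $p_\alpha=p_\beta=3$.}
Let $B$ and $B'$ be the two punctured M\"obius bands, with $\partial B'=\beta\cup\delta$. There are at most three ladders in $B'$, so Lemma~\ref{lem:mobius} gives
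\[
\D+|\delta\cap\alpha|\le9.
\]
The number $|\delta\cap\alpha|$ is even because $\alpha$ separates. Hence $\D=8$ and $\delta\cap\alpha=\varnothing$. At least two ladders in $B'$ have three ends on $\alpha$, so the arcs of class $e$ form a ladder in $B$ with more than one arc. By Lemma~\ref{lem:mobius}, applied to $\beta$, this ladder has an end on $\delta$. But all its ends lie on $\alpha$. This last contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ten}]
By Theorem~\ref{thm:main}, the images of two distinct separating degenerating slopes meet at most twice. They are not disjoint, since they would then be parallel. So they cut the sphere into four bigons, each containing a branch point. The two curves therefore divide the six branch points into triples in different ways. There are only ten such divisions.
\end{proof}

\end{document}
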